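\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\def\la{\langle}
\def\ra{\rangle}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\cO{\mathcal{O}}
\def\cG{\mathcal{G}}
\def\cA{\mathcal{A}}
\def\cD{\mathcal{D}}
\def\cP{\mathcal{P}}
\def\om{\omega}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Op}{Op}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Predissociation widths without generic geometric assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
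Let $P=-h^2\Delta{\bf I}_2+\diag(V_1,V_2)+hR(x,hD_x)$ on $\R^n$, where $V_2$ has a non degenerate well, $V_1$ is non trapping, and the interaction is elliptic at the crossings of one minimal Agmon geodesic. For analytic potentials we prove that the first resonance satisfies
$$
\Im\rho_1\sim-e^{-2S/h}\sum_{k\geq0}h^{\alpha_k}f_k(\ln\tfrac1h),
$$
where $S$ is the Agmon distance from the well to $\{V_1\leq0\}$, the $\alpha_k$ are rational, and the $f_k$ are polynomials with $f_0\neq0$. Nothing is assumed on the shape of the crossing set, on the way geodesics meet it, or on the caustics. We also show that every low-lying resonance has width $e^{-2S/h}$ up to powers of $h$. This last result holds for smooth potentials whose crossings have finite order, and an example shows that it can fail otherwise.
\end{abstract}

\maketitle

\section{Introduction}

A molecule whose bonding electronic level crosses a dissociative one can break apart even when its energy lies below the crossing. In the Born--Oppenheimer approximation this is described by a $2\times2$ semiclassical Schr\"odinger operator, and the decay rate is given by the width $|\Im\rho|$ of a resonance $\rho$. Klein \cite{Kl} proved that $\Im\rho=\cO(e^{-2(S-\varepsilon)/h})$, where $S$ is an Agmon distance. For the lowest resonance, Grigis and Martinez \cite{GM} obtained an expansion
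\be\label{GM}
\Im\rho_1\sim-h^{n_0+(1-n_\Gamma)/2}e^{-2S/h}\sum_{0\leq m\leq l}f_{l,m}h^l(\ln\tfrac1h)^m,\qquad f_{0,0}>0.
\ee
Besides the ellipticity of the interaction, they need two generic assumptions. All the minimal geodesics must meet the crossing set finitely many times, transversally, and at points where $\nabla V_1\neq\nabla V_2$. Their end points must form a manifold, of dimension $n_\Gamma$, along which the caustic has a contact of order exactly two with $\{V_1=0\}$. For the other resonances near the bottom of the well they give upper bounds only.

Later results concern highly excited resonances. Ashida \cite{As} treated dimension one. In any dimension, Martinez and Sordoni \cite{MS} proved that $h\ln|\Im\rho|\to-2S$ for analytic potentials, assuming transversal crossings and a condition on the state inside the well. Degenerate crossings were studied by Assal, Fujii\'e and Higuchi \cite{AFH}, in dimension one and in the classically allowed region, where the widths are powers of $h$. For scalar operators the corresponding theory, including two-sided bounds on the first width, goes back to Helffer and Sj\"ostrand \cite[Section 10]{HeSj2}; see \cite{FLM} for smooth potentials.

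Here we remove both generic assumptions. For analytic potentials we obtain a complete expansion of $\Im\rho_1$ with a non zero leading term, whatever the geometry. For all the low-lying resonances, simple or not, we prove
$$
h^Me^{-2S/h}\leq-\Im\rho_j\leq h^{-M}e^{-2S/h}.
$$
These bounds remain true for smooth potentials if $V_1-V_2$ has no zero of infinite order along the minimal geodesics. Without this condition even the exponential rate can be wrong.

As in \cite{GM}, WKB solutions are continued from the well along the minimal geodesics. Three problems have to be solved.

The first is that the Weber functions used in \cite{Pe,GM} only describe transversal crossings. We integrate instead over the positions at which a trajectory changes level. Such integrals appear formally in the instanton theory of non adiabatic rates \cite{RBT,TR}. They are controlled here by minimality, through semiconcavity arguments familiar in the calculus of variations \cite{CS}.

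The second is that, without the contact assumption, stationary phase is not available at the end of the barrier. We use Ludwig's Airy ansatz \cite{Lu} and, following an idea of \cite{FLM}, a propagation estimate in an $h$-dependent region. The width becomes a finite sum of Laplace integrals, to which resolution of singularities applies.

The third is that these integrals might cancel. We write the width as a non negative Hermitian form and test it against a Gaussian beam. At the scale $\sqrt h$ around a geodesic the resonant state obeys a heat equation, and backward uniqueness prevents it from vanishing.

Sections \ref{secgeo} and \ref{secres} contain the assumptions and the results. The WKB constructions are made in Section \ref{secwkb} and justified in Sections \ref{secagm} and \ref{seccomp}. The expansion and the upper bounds are proved in Section \ref{secwid}, the lower bounds in Section \ref{seclow}, and Section \ref{secex} gives the counterexample.

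\section{Geometrical Assumptions}\label{secgeo}

On $L^2(\R^n;\C^2)$, $n\geq1$, let
$$
P=\begin{pmatrix}-h^2\Delta+V_1&0\\0&-h^2\Delta+V_2\end{pmatrix}+hR,\qquad V:=\min(V_1,V_2),\quad W:=V_1-V_2.
$$

{\bf Assumption 1.} {\it $V_1,V_2$ are real, smooth and bounded. One has $V_1(0)>0$, $V_1$ has a negative limit at infinity, and $0$ is a non trapping energy for $p_1=\xi^2+V_1$. Moreover $V_2\geq0$, $V_2^{-1}(0)=\{0\}$, $V_2''(0)>0$ and $\liminf_{|x|\to\infty}V_2>0$.}

{\bf Assumption 2.} {\it $V_1,V_2$ have bounded holomorphic extensions to a sector $\mathcal S=\{|\Re x|>C,\ |\Im x|<\delta|\Re x|\}$, in which $V_1$ tends to its limit and $\Re V_2$ has a positive lower bound.}

{\bf Assumption 3.} {\it $R$ is formally selfadjoint. Its entries are finite sums of left or right semiclassical quantizations of symbols $r(x,\xi;h)$ that are smooth for
$$
x\in\R^n\cup\mathcal S,\qquad|\Im\xi|\leq\max(\delta\la\Re\xi\ra,\sqrt{M_0}),\qquad h\in[0,1],
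$$
holomorphic in $\xi$ and in $x\in\mathcal S$, with all derivatives $\cO(\la\xi\ra)$. Here $M_0>\sup V$.}

\smallskip
This is the framework of \cite{GM}. We have allowed a dependence on $h$, and have written the domain in $\xi$ in the form that complex distortion and exponential weights require. We denote by $(r_{j,k})$ the principal symbol of $R$, and fix $\nu>0$ with $\sup V<\nu^2<M_0$.

The island is $\ddot O=\{V_1>0\}$. Let $d(x,y)$ be the distance associated with $V_+dx^2$, and set
$$
\varphi(x)=d(0,x),\qquad d(x)=d(x,\partial\ddot O),\qquad S=d(0),\qquad\psi(x)=S-d(x).
$$
Let $G$ be the set of curves of length $S$ that join $0$ to $\partial\ddot O$ inside $\ddot O$. One has $\psi\leq\varphi$, with equality at $x\in\ddot O$ exactly when $x$ lies on some $\gamma\in G$.

A {\it $V_j$-ray} is a solution of $\dot x=2\xi$, $\dot\xi=\nabla V_j$, $\xi^2=V_j$. Near $0$, $\varphi$ is smooth, and analytic if $V_2$ is \cite{HeSj1}. The $V_1$-rays $x(t,y)=y+t^2\nabla V_1(y)+\cO(t^4)$ issued from $y\in\partial\ddot O$ are called {\it normal rays}. They are even in $t$, and $\nabla V_1(y)\neq0$ by Assumption 1, so $(t^2,y)$ are smooth coordinates. Hence near $\partial\ddot O$ these rays realize $d(x)$, and $d=z^{3/2}$ for a smooth defining function $z$ of $\ddot O$.

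We parametrize minimizing curves by $|\dot\gamma|=2\sqrt V$ and write $\xi=\dot\gamma/2$. Since $|\dot x|^2/4+V\geq\sqrt V|\dot x|$, they minimize the action $\int(|\dot x|^2/4+V)dt$. It follows that, locally uniformly in $\ddot O\setminus\{0\}$, there are vectors $\eta_x$ such that
\be\label{semi}
\psi(x+v)\geq\psi(x)+\eta_x\cdot v-C|v|^2.
\ee
Indeed, take a minimizing curve from $x$ to $\partial\ddot O$, add $(1-t/t_1)v$ to it on a short interval $[0,t_1]$, and bound $V$ at each time by the $V_j$ that equals $V$ on the original curve. This gives a smooth upper bound for $d(x+v)$ that is exact at $v=0$.

Minimality strongly restricts the way a geodesic can meet $\{W=0\}$.

\begin{proposition}\label{geo}
Every $\gamma\in G$ is $C^{1,1}$. Suppose $W(\gamma(0))=0$, and let $\gamma_j$ be the $V_j$-ray with the same position and velocity as $\gamma$ at $t=0$. Then $W\circ\gamma_1$ and $W\circ\gamma_2$ vanish at $0$ to the same order $m\in\{1,2,\dots,\infty\}$, and:
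\begin{enumerate}
\item if $m<\infty$, then $\gamma-\gamma_j=\cO(|t|^{(m+3)/2})$ and $W(\gamma)=W(\gamma_j)+\cO(|t|^{m+1})$;
\item if $\nabla W(\gamma(0))\neq0$, then $m=1$;
\item if $V_1,V_2$ are analytic in $\ddot O$, then $m<\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
For either $j$ we have $V(x+v)-V(x)\leq\nabla V_j\cdot v+|\nabla W||v|+C|v|^2$. The first variation of the action therefore gives
\be\label{EL}
|\ddot\gamma-2\nabla V_j(\gamma)|\leq2|\nabla W(\gamma)|,
\ee
and $\gamma\in C^{1,1}$. Next, add the actions of $\gamma+v$ and $\gamma-v$. Since $2V=V_1+V_2-|W|$ and $|a+b|+|a-b|-2|a|=2(|b|-|a|)_+$, we get
$$
\int\big(|\nabla W(\gamma)\cdot v|-|W(\gamma)|\big)_+dt\leq C\|v\|_{H^1}^2.
$$
Let $t>0$ be small (the case $t<0$ is the same), and set
$$
D(t)=\int_0^t|\nabla W(\gamma)|,\qquad J(t)=\int_0^t|W(\gamma)|,\qquad J_j(t)=\int_0^t|W(\gamma_j)|.
$$
Taking for $v$ a fixed cut-off times $\lambda$ times a basis vector gives $\lambda D\leq nJ+C\lambda^2$. Optimizing in $\lambda$ yields $D^2\leq CJ$. By \eqref{EL} and Gronwall's lemma, $|\gamma-\gamma_j|\leq CtD$. Moreover,
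\be\label{WW}
|W(\gamma)-W(\gamma_j)|\leq|\nabla W(\gamma)||\gamma-\gamma_j|+C|\gamma-\gamma_j|^2.
\ee
Thus $|J-J_j|\leq CtD^2\leq CtJ$, so that $J=(1+\cO(t))J_j$ and the two orders agree.

If $m<\infty$, then $D=\cO(t^{(m+1)/2})$, which gives the first part of (1). The integral of $|\nabla W(\gamma_j)|$ over $[0,t]$ is $\cO(D)$, and $\nabla W\circ\gamma_j$ is smooth, so $\nabla W(\gamma_j)=\cO(t^{(m-1)/2})$. Then \eqref{WW} gives the second part. In case (2), $D\geq ct$, hence $J\geq ct^2$ and $m=1$.

In the analytic case, $m=\infty$ forces $J_j=0$, hence $W\circ\gamma=0$ near $0$. Zeros of finite order are isolated by (1). The set of zeros of infinite order is therefore open and closed. It is empty because $W>0$ near the well.
\end{proof}

We call $\gamma(0)$ a {\it crossing point of order $m$}.

\smallskip
{\bf Assumption 4.} {\it All the crossing points of all $\gamma\in G$ have finite order.}

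\smallskip
This is automatic for analytic potentials, and also when $\nabla V_1\neq\nabla V_2$ at the crossing points. Under Assumption 4, each $\gamma$ has finitely many crossing points $x^{(1)},x^{(2)},\dots$, numbered from the well, of orders $m_1,m_2,\dots$. The lower level changes exactly at those of odd order. Two geodesics of $G$ that meet in $\ddot O\setminus\{0\}$ coincide: they have the same velocity there, since their concatenation is minimal, and (1) determines which ray they follow on each side of a crossing point. We set
$$
N_\gamma=\sum_{m_i\ {\rm odd}}\frac2{m_i+1},\qquad n_0=\inf_{\gamma\in G}N_\gamma.
$$
For transversal crossings these are the integers of \cite{GM}.

\smallskip
{\bf Assumption 5.} {\it There is $\gamma\in G$ such that $r_{j,k}(x,i\xi)\neq0$ at each point of $\gamma$ where the lower level changes from $V_k$ to $V_j$.}

\smallskip
This is the ellipticity condition of \cite{GM}, in the alternating form given in \cite{MS}. We do not ask that $N_\gamma=n_0$.

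\section{Main Results}\label{secres}

Let $F(x)=F_0(|x|/R_0)x$, where $F_0$ is smooth, non decreasing, $0$ on $[0,1]$ and $1$ on $[2,\infty)$. We fix $R_0$ large, then $\theta>0$ small, and denote by $P_{\pm\theta}$ the operators obtained from $P$ by the distortions $x\mapsto x\pm i\theta F(x)$. One has $P_{-\theta}=P_\theta^*$. The resonances near $0$ are the eigenvalues of $P_\theta$.

By \cite[Section 3]{GM}, those of size $\cO(h)$ have real expansions $\rho_j\sim h\sum_{l\geq0}\rho_{j,l}h^{l/2}$, where $\rho_{j,0}-r_{2,2}(0,0)$ is the $j$-th eigenvalue of $-\Delta+\la V_2''(0)x,x\ra/2$. We say that $\rho_j$ is {\it asymptotically simple} if no other $\rho_k$ has the same expansion. This is always the case for $\rho_1$.

\begin{theorem}\label{thA}
Suppose Assumptions 1, 2, 3 and 5 hold, and $V_1,V_2$ are analytic near the closure of $\ddot O$. Then every asymptotically simple $\rho_j$ satisfies
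$$
\Im\rho_j\sim-e^{-2S/h}\sum_{k\geq0}h^{\alpha_k}f_k(\ln\tfrac1h)\qquad(h\to0_+),
$$
where $\alpha_0<\alpha_1<\cdots$ are rational and tend to infinity, the $f_k$ are real polynomials, and $f_0$ has a positive leading coefficient.
\end{theorem}

\begin{theorem}\label{thB}
Suppose Assumptions 1 to 5 hold. For every $j$ there is $M_j$ such that, for $h$ small,
$$
h^{M_j}e^{-2S/h}\leq-\Im\rho_j\leq h^{-M_j}e^{-2S/h}.
$$
Moreover, with $\gamma$ as in Assumption 5,
\be\label{two}
C^{-1}h^{N_\gamma+1/2}e^{-2S/h}\leq-\Im\rho_1\leq Ch^{n_0+1-n/2}e^{-2S/h}.
\ee
\end{theorem}

\begin{theorem}\label{thC}
There is a differential operator $P$ on $\R$ satisfying Assumptions 1 to 3, such that $r_{1,2}(x,\pm i\varphi')$ and $r_{2,1}(x,\pm i\varphi')$ vanish nowhere on $\{V_1=V_2\}$, and $\Im\rho_1=\cO(e^{-(2S+c)/h})$ for some $c>0$.
\end{theorem}

\begin{remark}
Both exponents in \eqref{two} are attained, as \eqref{GM} shows with $n_\Gamma=0$ and $n_\Gamma=n-1$. When $n=1$ and $N_\gamma=n_0$ they coincide, whatever the orders of the crossings. In general $\alpha_0$ comes from a resolution of singularities, and we have no closed formula for it. Under its own hypotheses, \eqref{GM} remains the more precise statement, and Proposition \ref{geo} shows that its transversality hypothesis is redundant.
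\end{remark}

\begin{remark}
Assumption 5 cannot be dropped. If $R=W\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, a rotation independent of $x$ decouples $P$, and $\rho_1$ is real.
\end{remark}

\section{WKB constructions}\label{secwkb}

We write $\|v\|_\Phi=\|e^{\Phi/h}v\|_{L^2}$ and $\|v\|_{1,\Phi}=\|v\|_\Phi+\|h\nabla v\|_\Phi$. The integer $L$ is arbitrarily large, and $M$ denotes various exponents {\it independent of $L$}. Formal series in $h$ are truncated at order $L$, and are then called symbols. The energy $E=\cO(h)$ is real, and $E/h$ is treated as a parameter, on which everything depends smoothly.

\subsection{Formal calculus}
The following lemma covers exponentials and Airy functions at the same time.

\begin{lemma}\label{calc}
Let the column vector $\cA(x;h)$ satisfy $h\partial_k\cA=-B_k(x)\cA$ on an open set, where the $B_k$ are smooth commuting matrices and $e\cdot B$ has spectral radius less than $\nu$ for all unit vectors $e$. Suppose $\cA=\cO(e^{-\Phi/h})$, where $\Phi$ has Lipschitz constant less than $\nu$ on $\R^n$. Then, for each entry $R_{j,k}$ of $R$ and each smooth compactly supported row vector $a$,
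$$
R_{j,k}(a\cA)=\sum_{l<L}h^l(\mathcal R_la)\cA+\cO(h^L)\quad\text{in }\|\cdot\|_\Phi.
$$
Here $\mathcal R_l$ is a differential operator of order at most $l$, which depends on $\cA$ only through $B$, and $\mathcal R_0a=a\,r_{j,k}(x,iB)$. The result is uniform in smooth parameters.
\end{lemma}

\begin{proof}
Factoring out a power of $M_0-h^2\Delta$ and shifting the contour in $\xi$, we write $R_{j,k}v$ as a finite sum of terms
$$
\int k_\alpha(x,z;h)\,((hD)^\alpha v)(x+hz)\,dz,\qquad\partial_{x,h}^\beta k_\alpha=\cO(e^{-\nu|z|}).
$$
For fixed $\eta>0$, the region $|hz|\geq\eta$ gives an exponentially small term in $\|\cdot\|_\Phi$. In the other region, $\cA(x+hz)=T(x,z;h)\cA(x)$, where $T$ is obtained by solving a linear differential equation along the segment. It is smooth up to $h=0$, where it equals $e^{-z\cdot B(x)}$. Locally in $(x,e)$ there is a norm for which $\|e\cdot B\|<\nu$. Hence, for $\eta$ small, $T$ and its derivatives are $\cO(e^{\nu'|z|})$ with $\nu'<\nu$. Taylor's formula in $h$ gives the result.
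\end{proof}

\subsection{Near the well}\label{subwell}
We fix $s_0,d_0>0$ so small that $\varphi$ is smooth and $W>0$ on $\{\varphi\leq3s_0\}$, while the {\it collar} $\{0<d\leq4d_0\}$ is foliated by normal rays and $W<0$ there. Let $\Sigma=\{\varphi=s_0\}$.

We use the one-well theory of \cite{HeSj1}, as adapted to $P$ in \cite[Sections 3, 4.1 and 6]{GM}. On $\{\varphi\leq3s_0\}$ there are formal solutions ${\bf a}_je^{-\varphi/h}$ of $(P-\rho_j)w=0$, with
$$
{\bf a}_j\sim h^{-n/4}\sum_{l\geq-l_j}h^{l/2}{\bf a}_{j,l}(x),\qquad{\bf a}_{j,l}\in C^\infty.
$$
Modulo $\cO(h^\infty)$, they are orthonormal and span the low-lying spectral subspaces of the selfadjoint operator $\widetilde P$ obtained by making $V_1$ uniformly positive away from the well. For $j=1$ one has $l_1=0$, and the second component of ${\bf a}_{1,0}$ does not vanish.

\subsection{Through the crossings: the phases}
Fix $\gamma\in G$ and let $x^{(0)}=\gamma\cap\Sigma$. Near each crossing point $x^{(i)}$ we use Euclidean coordinates $(x',x_n)$ centered there, with the $x_n$-axis directed along $\dot\gamma$. We also fix a smooth function $\tau$ near $\gamma$, with $\nabla\tau\cdot\dot\gamma>0$, whose level sets we call {\it slices}. We choose it so that the slices include $\Sigma$, the hyperplanes $\{x_n={\rm const}\}$ near each $x^{(i)}$, and the level sets of $d$ in the collar.

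A {\it word} $\om=(i_1,\dots,i_k)$ lists the crossing points near which the level is changed. Words are defined inductively, each with a level $j(\om)$, an arc $\gamma_\om\subset\gamma$ and a phase $\phi_\om(x,s)$, $s\in\R^k$.

For the empty word, $j=2$, $\gamma_\emptyset$ is the largest arc starting at $0$ on which $V=V_2$, and $\phi_\emptyset$ is the solution of $|\nabla\phi|^2=V_2$ that equals $\varphi$ near $0$. If $\om$ is a word and $x^{(i)}\in\gamma_\om$ ($i\geq1$), then $\om i$ is a word, with $j(\om i)=3-j(\om)$. Its arc is the largest one starting at $x^{(i)}$ on which $V=V_{j(\om i)}$; it may be a single point. Its phase is defined by
\be\label{eik}
|\nabla_x\phi_{\om i}|^2=V_{j(\om i)},\qquad\phi_{\om i}=\phi_\om\ \text{ and }\ \partial_n\phi_{\om i}>0\quad\text{on }\{x_n=s_{k+1}\}.
\ee
The {\it minimal word} has one letter for each crossing point of odd order.

Let $\cD_\om(x)$ be the set of small $s$ such that $s_l\leq s_{l+1}$ whenever $i_l=i_{l+1}$, and $s_k\leq x_n$ if $x$ is near $x^{(i_k)}$. For $s\in\cD_\om(x)$, the gradient lines of the successive phases form a {\it broken ray} from a point $\pi_\om(x,s)\in\Sigma$ to $x$. On a piece of level $j$ we have $\dot\phi=2V_j$ and $|\dot\psi|\leq2\sqrt{VV_j}$, so that
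\be\label{mono}
\frac d{dt}(\phi-\psi)\geq V_j-V\geq0.
\ee
Consequently
$$
\delta_\om(x,s):=\phi_\om(x,s)-\psi(x)\geq0\qquad(s\in\cD_\om(x)).
$$
If $\delta_\om(x,s)=0$, the broken ray is part of a geodesic of $G$ and runs on the lower level.

\begin{lemma}\label{smooth}
The functions $\phi_\om$ and $\pi_\om$ are smooth near $(\gamma_\om\setminus\{0\})\times\{0\}$, the end point of $\gamma$ being excluded, and $\phi_\om$ is analytic if $V_1,V_2$ are. On $\gamma_\om\times\{0\}$ one has $\phi_\om=\psi$, $\nabla_x\phi_\om=\xi$ and $\partial_s\phi_\om=0$.
\end{lemma}

\begin{proof}
The problem \eqref{eik} is non characteristic. Since $W(x^{(i)})=0$, the identities pass from $\om$ to $\om i$ at $x^{(i)}$, and they propagate along the ray. Along $\gamma_\om$, the matrix $H=\partial_x^2\phi_\om(\cdot,0)$ satisfies $\dot H=V_j''-2H^2$, so it is locally bounded above. It is bounded below by $\delta_\om\geq0$ and \eqref{semi}. Hence no caustic appears.
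\end{proof}

Let $k_i$ be the number of letters of $\om$ equal to $i$, and set
$$
\kappa(\om)=\sum_i\frac{\lceil k_i/2\rceil}{m_i+1}.
$$
If $\gamma_\om$ reaches the collar, then $k_i\equiv m_i$ modulo $2$. In that case $\kappa(\om)\geq N_\gamma/2$, with equality only for the minimal word.

\begin{lemma}\label{rays}
The following hold for $(x,s)$ near $\gamma_\om\times\{0\}$, with $x$ between $\Sigma$ and $\{d=d_0/4\}$ and $s\in\cD_\om(x)$.
\begin{enumerate}
\item The volume of $\{s:\delta_\om(x,s)\leq\lambda\}$ is $\cO(\lambda^{\kappa(\om)})$, uniformly in $x$. Hence $\int e^{-c\delta_\om/h}ds=\cO(h^{\kappa(\om)})$ for every $c>0$.
\item If $x\in\gamma$, then $\delta_\om(x,s)\asymp\int(V_{j(t)}-V)(\gamma(t))dt$. The integral runs from $\Sigma$ to $x$, and $j(t)$ changes when $\gamma$ crosses the hyperplanes $\{x_n=s_l\}$.
\item $|\pi_\om(x,s)-x^{(0)}|\leq C\big(\dist(x,\gamma)+\delta_\om(x,s)^{1/2}\big)$.
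\end{enumerate}
\end{lemma}

\begin{proof}
We use the inequality $|\nabla f|^2\leq Cf$ for non negative $C^2$ functions. Let $\nabla'$ be the gradient along a slice, and $\eta_x'$ the corresponding component of $\eta_x$. If a phase satisfies $\phi\geq\psi$ on the slice, \eqref{semi} gives
\be\label{pin}
|\nabla'\phi(x)-\eta'_x|^2\leq C(\phi-\psi)(x).
\ee

(1) Fix $s^*$ in the set, and let $\gamma^*$ be its broken ray. Let $s$ be another point of the set. At $\gamma^*(t)$, denote by $\phi,j$ the phase and the level determined by those hyperplanes $\{x_n=s_l\}$ that have already been crossed, and by $\phi^*,j^*$ the same objects for $s^*$. Along $\gamma^*$ put
$$
e=\phi-\phi^*,\qquad D=V_j-V,\qquad D^*=V_{j^*}-V.
$$
By \eqref{mono}, $\phi^*-\psi\leq\lambda$ on $\gamma^*$ and $\int D^*dt\leq\lambda$. The function $e$ is continuous, starts from $0$, stays above $-\lambda$, and ends below $\lambda$. The eikonal equations give
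\be\label{edot}
\dot e=D-D^*-|\nabla\phi-\nabla\phi^*|^2.
\ee
The last term is at most $C(e+2\lambda+D^2+D^{*2})$: use \eqref{pin} for the tangential components, and the eikonal equations for the normal one. Since $D$ and $D^*$ are small and non negative, $\dot e+C(e+2\lambda)\geq D/2-2D^*$. Integrating,
\be\label{intD}
\int D\,dt\leq C\lambda.
\ee

Near $x^{(i)}$, $\gamma^*$ consists of at most $k_i+1$ rays, each close to one of the two rays of Proposition \ref{geo}. On each of them $|(d/dt)^{m_i}W|\geq c$. So $W\circ\gamma^*$ has a bounded number of zeros there, and $\int_I|W(\gamma^*)|dt\geq c|I|^{m_i+1}$ for every interval $I$.

On one side of the hyperplane $\{x_n=s_l\}$ we have $D=|W|$, until we meet another hyperplane, a zero of $W\circ\gamma^*$, or the point $x$. By \eqref{intD}, each of the $k_i$ variables attached to $x^{(i)}$ is therefore within $C\lambda^{1/(m_i+1)}$ of another one, or of a set of bounded cardinality that does not depend on $s$. At most $\lfloor k_i/2\rfloor$ of them remain free, and (1) follows.

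(2) Take $\gamma^*=\gamma$, which is a broken ray with $s^*=0$ for an initial part of the minimal word, and take $\lambda=\delta_\om(x,s)$. Then \eqref{intD} gives one inequality and \eqref{edot} the other.

(3) Let $\phi^*$ be the phase of $\gamma$ just used, and $y$ a coordinate on the slices that vanishes on $\gamma$. By \eqref{semi} and \eqref{pin}, $0\leq\phi^*-\psi\leq C|y|^2$. So $\phi-\phi^*+C|y|^2$ is non negative on each slice, and at most $\lambda+C|y|^2$ on the broken ray of $(x,s)$, where $\lambda=\delta_\om(x,s)$. Its tangential gradient there is $\cO(\sqrt\lambda+|y|)$. Hence along that ray $|dy/d\tau|\leq C(\sqrt\lambda+|y|+V_j-V)$. We conclude by \eqref{mono} and Gronwall's lemma, starting from $x$.
\end{proof}

\subsection{Through the crossings: the symbols}
For a $\C^2$-valued symbol $a(x,s;h)$ supported in $\{\max|s_l|<2\varepsilon\}$, with $\varepsilon$ small, set
$$
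I_\om(a)(x)=\int_{\cD_\om(x)}a\,e^{-\phi_\om/h}\,ds.
$$
To let $R$ act on it, take a smooth function $\beta(x)\leq x_n$ with bounded gradient, equal to $x_n$ near $x^{(i_k)}$ for $x_n\leq2\varepsilon$, and constant from $x_n=3\varepsilon$ on. For the indices $l$ with $i_l=i_k$, substitute $s_l=\beta(x)-\sigma_l$. The domain of integration becomes independent of $x$, and the phase is at least $\psi$ on it. Its $x$-gradient is still $\xi$ on $\gamma_\om\times\{0\}$, by Lemma \ref{smooth}. So Lemma \ref{calc} applies under the integral sign, and $R$ acts on $a$ by a series $\sum h^l\mathcal R_{\om,l}$ of differential operators in $(x,s)$ of order at most $l$. The first one is a matrix $r^\om(x,s)$, equal to $r(x,i\xi)$ on $\gamma_\om\times\{0\}$.

The Laplacian is computed directly in the variables $s$. Let $\om'$ and $\om''$ be $\om$ without its last letter and its last two letters. Modulo $\cO(h^L)$ in $\|\cdot\|_\psi$,
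\be\label{action}
(P-E)I_\om(a)=I_\om(\cP_\om a)+hI_{\om'}(\mathcal B_\om a)-h^2I_{\om''}(a|_{s_{k-1}=s_k=x_n}),
\ee
where
\begin{align*}
\cP_\om&=\diag(V_1,V_2)-V_{j(\om)}-E+h(2\nabla\phi_\om\cdot\nabla+\Delta\phi_\om)-h^2\Delta+h\sum h^l\mathcal R_{\om,l},\\
\mathcal B_\om a&=\big[(\partial_n\phi_\om+\partial_n\phi_{\om'})a-h(2\partial_n+\partial_{s_k})a\big]_{s_k=x_n}.
\end{align*}
The second term of \eqref{action} is present only near $x^{(i_k)}$, and the third only if in addition $i_{k-1}=i_k$.

\begin{proposition}\label{wkb}
There is a neighborhood $\mathcal U$ of $x^{(0)}$ in $\Sigma$ with the following property. For $a^0\in C_0^\infty(\mathcal U)$ there are finitely many symbols $a_\om$, linear in $a^0$, such that the second component of $a_\emptyset$ equals $a^0$ on $\Sigma$ and
$$
(P-E)\sum_\om I_\om(\chi a_\om)=\sum_\om I_\om([\cP_\om,\chi]a_\om)+\cO(h^L)\quad\text{in }\|\cdot\|_\psi.
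$$
Here $\chi$ is any cut-off supported in $\{\varphi>s_0/4,\ d>d_0/4\}$ and equal to $1$ on $\{\varphi\geq s_0,\ d\geq d_0\}$. The remainder is controlled by finitely many derivatives of $a^0$. The supports of the $a_\om$ can be placed in any prescribed neighborhoods of the $\gamma_\om\times\{0\}$.
\end{proposition}

\begin{proof}
We use the words of length at most $K$, where $K\geq2L(1+\max m_i)$. With $j=j(\om)$, $j'=3-j$ and $(e_1,e_2)$ the canonical basis of $\C^2$, write
$$
a_\om=\sum_lh^l(a_{\om,l}\,e_j+h\,b_{\om,l}\,e_{j'}).
$$
We sum \eqref{action} over $\om$, and ask that the coefficient of $h^{l+1}$ under each $I_\om$ vanish. This gives
\be\label{T}
(2\nabla\phi_\om\cdot\nabla+\Delta\phi_\om+r^\om_{j,j}-E/h)a_{\om,l}=\Delta a_{\om,l-1}+\cdots,
\ee
\be\label{B}
(V_{j'}-V_j)b_{\om,l}+\sum_i(\partial_n\phi_\om+\partial_n\phi_{\om i})a_{\om i,l}|_{s_{k+1}=x_n}=-r^\om_{j',j}a_{\om,l}+\cdots.
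\ee
The dots stand for terms in the coefficients of index $l'<l$, differentiated fewer than $2(l-l')$ times.

Let $\chi_i$ be a function of $x_n$ near $x^{(i)}$, supported in $\{|x_n|<2\varepsilon\}$ and equal to $1$ for $|x_n|\leq\varepsilon$. We argue by induction on $l$ and, for each $l$, on the length of $\om$. Equation \eqref{T} is solved along the rays. In \eqref{B}, we match $\chi_i$ times the right-hand side by the $i$-th term of the sum; this gives the Cauchy datum of $a_{\om i,l}$. We match the remaining part by $b_{\om,l}$. To do so we replace $1/W$ by a smooth function equal to it near $\gamma\cap\supp(1-\sum\chi_i)$. Finally, if $\gamma_\om$ ends at $x^{(i)}$, we cut off $a_\om$ in $\{2\varepsilon\leq x_n\leq3\varepsilon\}$.

The map $\pi_\om$ is constant on rays, and $\pi_{\om i}=\pi_\om$ on $\{s_{k+1}=x_n\}$. So the induction shows that $a_{\om,l}$ and $b_{\om,l}$ have the form
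\be\label{struct}
\sum_{|\alpha|\leq2l}c_\alpha(x,s)\,(\partial^\alpha a^0)(\pi_\om(x,s)),\qquad c_\alpha\in C^\infty.
\ee
This gives the assertion on the supports, if $\varepsilon$ and $\mathcal U$ are small.

Three errors remain. For the words of length $K$, the terms with $\chi_i$ are not matched; they are $\cO(h^L)$ by Lemma \ref{rays}(1). The replacement of $1/W$ gives an error supported away from $\gamma$. The last cut-off gives an error supported where the broken ray, if it follows $\gamma$, has run on the upper level. On these two supports, $\delta_\om>0$ whenever $\pi_\om=x^{(0)}$, because $\gamma$ is the only minimal geodesic through $x^{(0)}$. By compactness, both errors are exponentially small once $\mathcal U$ is small enough, $\varepsilon$ being fixed.
\end{proof}

\subsection{At the boundary of the island}
Let $\gamma_0$ be the part in $\{0<d\leq3d_0\}$ of the normal ray issued from $y_0\in\partial\ddot O$. Let $\phi(x,s)$ be a smooth solution of $|\nabla_x\phi|^2=V_1$ near $\gamma_0\times\{0\}$. We assume that $\phi(\cdot,0)=\psi$ on $\gamma_0$, and that $\phi\geq\psi$ when $s$ lies in some set $\cD\ni0$. All the estimates below are for small $s\in\cD$.

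\begin{lemma}\label{fold}
The rays of $\phi$ turn back near $y_0$ and define a reflected phase $\phi^+$, smooth near $\gamma_0\times\{0\}$, and analytic if $\phi$ is and $V_1$ is analytic near $\overline{\gamma_0}$. There are smooth functions $\Theta,\zeta$ near $\overline{\gamma_0}\times\{0\}$, with $\nabla\zeta$ a positive multiple of $\nabla V_1$ at $(y_0,0)$, such that
$$
\phi=\Theta-\tfrac23\zeta^{3/2}\geq S-d,\qquad\phi^+=\Theta+\tfrac23\zeta^{3/2}\geq S+d\qquad(\zeta\geq0),
$$
\be\label{sea}
\Theta-S\geq2d,\qquad|\zeta|\leq C(\Theta-S+\max(0,-V_1))\qquad(\zeta\leq0).
\ee
Near any compact part of $\gamma_0$ one has
\be\label{refl}
\phi^+-S-d\geq c\,(\phi-\psi).
\ee
\end{lemma}

\begin{proof}
Let $\Lambda$ be the Lagrangian manifold $\{\xi=\nabla\phi\}$, continued by the flow. Take $s=0$, and the $x_n$-axis along $\nabla V_1(y_0)$. Tangent vectors to $\Lambda$ at $(y_0,0)$ have no $x_n$-component, because $\xi^2=V_1$ on $\Lambda$. Suppose one of them is $(0,\eta)$, with $\eta\neq0$ and $\eta_n=0$. At a small time $t<0$ it becomes $(X,\Xi)=(2t\eta+\cO(t^3),\eta+\cO(t^2))$, so
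$$
\phi''(X,X)=X\cdot\Xi=2t|\eta|^2+\cO(|t|^3).
$$
But $\phi''\geq-d''$ on $\gamma_0$, and $d=z^{3/2}$ gives $d''(X,X)=\cO(|t|^3)$. This is a contradiction.

Hence $(x',\xi_n)$ are coordinates on $\Lambda$. Differentiating $\xi^2=V_1$ twice gives $\partial_{\xi_n}^2x_n>0$, so the projection of $\Lambda$ has a fold. Its generating function can then be reduced smoothly to $\varsigma^3/3-\zeta(x,s)\varsigma+\Theta(x,s)$ \cite[Theorem 7.5.13]{Ho}. This defines $\Theta,\zeta,\phi^+$ near $y_0$, and the eikonal equations read
\be\label{lud}
|\nabla\Theta|^2+\zeta|\nabla\zeta|^2=V_1,\qquad\nabla\Theta\cdot\nabla\zeta=0\qquad(\zeta\geq0).
\ee
We redefine $\Theta$ in $\{\zeta<0\}$ so that the second equation holds there too. The first then holds modulo $\cO(\zeta^\infty)$.

We claim that $\Theta\geq S$. On the caustic $\{\zeta=0\}$, the function $f=S-\Theta$ satisfies $f\leq d\leq CV_1^{3/2}=C|\nabla f|^3$. Suppose $f>0$ at a point of the caustic with $|x-y_0|\leq r$ and $|s|\leq r^2$. The gradient line of $f$ stays in the caustic, and after a length $r$ it reaches a point where $f\geq cr^{3/2}$. For small $r$ this contradicts $f=\cO(|x-y_0|^2+|s|)$. Since $\Theta$ is constant along $\nabla\zeta$, the claim follows.

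Consequently $|\nabla\Theta|^2\leq C(\Theta-S)$. With \eqref{lud}, this gives $d\leq C(\Theta-S)^{3/2}$ for $\zeta\leq0$, and \eqref{sea} follows. Since $\phi^+-d$ increases along rays, $\phi^+\geq S+d$. The proof of Lemma \ref{smooth} now continues $\phi^+$ along $\gamma_0$. On $\gamma_0\times\{0\}$ we have $\phi^+-\phi=2d>0$, so $\Theta$ and $\zeta$ are continued as well.

For \eqref{refl}, let $\lambda=\phi^+-S-d$ at $(x,s)$. Then $\nabla\phi^+=\nabla d+\cO(\sqrt\lambda)$ there, so the ray stays within $\cO(\sqrt\lambda)$ of a normal ray. Before its reflection it thus passed through a point $\tilde x=x+\cO(\sqrt\lambda)$. At its point on the caustic, $\phi-\psi=\Theta-S+d\leq3(\Theta-S-d)\leq3\lambda$. By \eqref{mono}, $\phi-\psi\leq3\lambda$ at $\tilde x$. As $\phi-\psi$ is smooth and non negative, it is $\cO(\lambda)$ at $x$.
\end{proof}

Put $\epsilon=h^{1/100}$ and $\mathcal C=\{d_0/2\leq d\leq d_0\}$. We use the calculus of the symbols satisfying $\partial^\alpha b=\cO(h^{-|\alpha|/40})$ \cite[Chapter 7]{DS}. A function $q$ is {\it microlocalized} in a set if $\Op_h(b)q=\cO(h^\infty)$ for every such $b$ vanishing on the set.

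\begin{proposition}\label{airy}
Let $c(x,s;h)$ be a symbol supported in $\mathcal C$, close enough to $\gamma_0\times\{0\}$. There are functions $w_A,w_B,q_A,q_B$, supported near $\overline{\gamma_0}$, with the following properties.
\begin{enumerate}
\item $\|w_A\|_{1,\psi}+\|w_B\|_{1,\psi}=\cO(h^{-M})$, and
\begin{align*}
(P-E)w_B&=hc\,e^{-\phi/h}+q_B+\cO(h^{L-M})&&\text{in }\|\cdot\|_\psi,\\
(P-E)w_A&=q_A+\cO(h^{L-M})&&\text{in }\|\cdot\|_{S+\min(d,d_0)}.
\end{align*}
\item $e^{S/h}(q_B\pm iq_A)$ is $\cO(h^{-M})$ and is supported near $y_0$, in $\{-V_1\asymp\epsilon^2\}$. It is microlocalized where, in addition, $|\xi|\asymp\epsilon$ and $\xi$ lies in a narrow cone around $\mp\nabla V_1(y_0)$.
\item In $\mathcal C$, $w_A=(c^++\cO(h^L))e^{-\phi^+/h}$ for a symbol $c^+$. Its principal part is $e_1$ times the integral, along the incident ray and against a non vanishing weight, of the first component of the principal part of $c$.
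\end{enumerate}
\end{proposition}

\begin{proof}
For $A={\rm Ai}$ or ${\rm Bi}$, the vector
$$
\cA=e^{-\Theta/h}\;{}^t\big(A(h^{-2/3}\zeta),\,h^{1/3}A'(h^{-2/3}\zeta)\big)
$$
satisfies the hypotheses of Lemma \ref{calc} with $B=\nabla\Theta-\left(\begin{smallmatrix}0&1\\\zeta&0\end{smallmatrix}\right)\nabla\zeta$. By Lemma \ref{fold} we may take $\Phi=S+d$ for Ai and $\Phi=\psi$ for Bi. We look for solutions $h^{-1/6}(a,b)\cA$, with the same $\C^2$-valued symbols $a,b$ in both cases.

By Whitney's theorem on even functions, pairs $(a,b)$ on $\{\zeta\geq0\}$ correspond to the smooth functions $a+\varsigma b$ on $\Lambda=\{\varsigma^2=\zeta\}$. The matrix $B$ becomes the multiplication by $\xi=\nabla\Theta-\varsigma\nabla\zeta$, and the incident sheet is $\{\varsigma>0\}$. A direct computation shows that $P-E$ acts by
$$
\diag(0,V_2-V_1)+h\big(2\xi\cdot\nabla_x-|\nabla\zeta|^2\partial_\varsigma+\Delta\Theta-\varsigma\Delta\zeta+r(x,i\xi)-E/h\big)+\cO(h^2).
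$$
The vector field is the Hamilton field on $\Lambda$, and $V_2-V_1\neq0$. So the formal equation can be solved recursively, by transport for the first component and by division for the second.

Where $\zeta>0$, the expansions of Bi and Ai turn $h^{-1/6}(a,b)\cA$ into $c^-e^{-\phi/h}$ and $c^+e^{-\phi^+/h}$ respectively. The principal parts of $c^\mp$ are non zero multiples of $\zeta^{-1/4}(a\pm\sqrt\zeta\,b)$, so $(a,b)\mapsto(c^-,c^+)$ is formally invertible. We take as right-hand side the pair corresponding to $(hc,0)$, and we impose $c^-=0$ upstream of $\supp c$. At each of the finitely many steps the support only spreads along rays and from one sheet to the other, so it stays close to $\overline{\gamma_0}$. This gives (3).

We extend $a,b$ smoothly to $\{\zeta<0\}$, where the equations then hold modulo $\cO(\zeta^\infty)$. By \eqref{sea}, this error is $\cO(h^\infty e^{-(S+d)/h})$ on $\{V_1\geq-C\epsilon^2\}$. We also cut off $a,b$ in $\{2d_0\leq d\leq3d_0\}$. This is harmless for Bi because $c^-=0$ there, and for Ai because the weight is $S+\min(d,d_0)$.

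Call $\tilde w_A,\tilde w_B$ the resulting functions. Let $\chi_\epsilon$ be a function of $V_1/\epsilon^2$, equal to $1$ on $[-2,\infty)$ and to $0$ on $(-\infty,-3]$. Let $\tilde\chi_\epsilon$ be another one, supported in $(-4,-1)$ and equal to $1$ near $[-3,-2]$. For $\bullet=A,B$, set
$$
w_\bullet=\chi_\epsilon\tilde w_\bullet,\qquad q_\bullet=\tilde\chi_\epsilon[P,\chi_\epsilon]\tilde\chi_\epsilon\tilde w_\bullet.
$$
By the kernel bounds in the proof of Lemma \ref{calc}, inserting $\tilde\chi_\epsilon$ produces an error with an extra factor $e^{-c\epsilon^2/h}$. This gives (1).

On $\supp\tilde\chi_\epsilon$ only the region $\Theta-S\leq h^{1/2}$ matters, and there $-\zeta\asymp\epsilon^2$. The expansion of ${\rm Bi}\pm i{\rm Ai}$ shows that $\tilde w_B\pm i\tilde w_A$ has the exponential factor $\exp\big((-\Theta\pm\frac{2i}3|\zeta|^{3/2})/h\big)$. Its real frequency is $\mp|\zeta|^{1/2}\nabla\zeta$, and non stationary phase gives (2).
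\end{proof}

\section{Agmon estimates}\label{secagm}

By Assumption 3, the distorted operators $R_{\pm\theta}$ are given by amplitudes in $(x,y,\xi)$ that are holomorphic near $|\Im\xi|\leq\nu$, with all derivatives $\cO(\la\xi\ra)$. Their kernels equal that of $R$ for $|x|,|y|<R_0$.

\begin{lemma}\label{bound}
Let $T$ be $R$ or $R_{\pm\theta}$, and let $\Phi$ be bounded, with Lipschitz constant $\nu'<\nu$. Then $\|Tv\|_\Phi\leq C\|v\|_{1,\Phi}$. If $Tv$ is restricted to $\{\dist(x,\supp v)\geq r\}$, the bound gains a factor $e^{-(\nu-\nu')r/2h}$.
\end{lemma}

\begin{proof}
Conjugation by $e^{\lambda\cdot x/h}$, $|\lambda|\leq\nu$, shifts $\xi$ by $i\lambda$. By the Calder\'on--Vaillancourt theorem, the conjugated operator is uniformly bounded from the semiclassical space $H^1$ to $L^2$. So, for a partition of unity $(\chi_p)_{p\in\mathbb Z^n}$ on cubes of size $h$, the norm of $\chi_pT\chi_q$ is $\cO(e^{-\nu|p-q|})$. Schur's test concludes the proof.
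\end{proof}

In particular, if $R_0$ is large and $v$ is supported within distance $1$ of $\ddot O$, then $(P_{\pm\theta}-P)v$ vanishes on $\ddot O$ and
\be\label{far}
\|(P_{\pm\theta}-P)v\|\leq Ce^{-3S/h}\|v\|_{1,-d}.
\ee

We fill the well with a smooth function $V_0\geq0$, of arbitrarily small support, such that $V_0(0)>0$. Set $P^e_{\pm\theta}=P_{\pm\theta}+\diag(0,V_0)$ and $V^e=\min(V_1,V_2+V_0)$. A Lipschitz function $\Phi$ is {\it admissible} if $|\nabla\Phi|^2\leq V_+$ and $\Phi=0$ outside $\ddot O$; then $|\Phi|\leq d$. For such $\Phi$, for $z=\cO(h)$ and $w=e^{\Phi/h}v$, Agmon's identity and Lemma \ref{bound} give
\begin{multline}\label{agmon}
\tfrac12\|h\nabla w\|^2+\int_{\ddot O}(V^e-|\nabla\Phi|^2-C_0h)|w|^2dx\\
\leq\|(P^e_{\pm\theta}-z)v\|_\Phi\|w\|+C_0\|v\|^2_{L^2(\R^n\setminus\ddot O)}.
\end{multline}
The constant $C_0$ does not depend on $\Phi$, and the inequality also holds with $V_0=0$.

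\section{Comparison between asymptotic and true solutions}\label{seccomp}

\subsection{A priori estimates}
Let $p_{1,\theta}$ be the distorted symbol $p_1$, and let $\mathcal K=\{|p_1|\leq\varepsilon_0,\ |x|\leq4R_0\}$, with $\varepsilon_0$ small. We have $dF\geq F_0(|x|/R_0)$, and $|x|\nabla V_1\to0$ at infinity by the Cauchy estimates. So on $\{|p_1|\leq\varepsilon_0\}$ one has $\Im p_{1,\theta}\leq0$, and $\Im p_{1,\theta}\leq-c$ if $|x|\geq2R_0$.

Since $0$ is non trapping, there is a smooth real function $g$ with $H_{p_1}g\geq1$ on $\mathcal K$. We may take it odd in $\xi$. For $\theta$ small, $H_{\Re p_{1,\theta}}g\geq1/2$ on $\mathcal K$. Given a smooth non decreasing step function $\beta:\R\to[0,1]$, and $\chi_{\mathcal K}\in C_0^\infty(\R^{2n};[0,1])$ equal to $1$ near $\mathcal K$, set
$$
\Gamma=\chi_{\mathcal K}\big(C_1g+N|\ln h|\,\beta(g/\epsilon)\big),\qquad A_N=\Op_h^W(e^{-\Gamma}).
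$$

\begin{lemma}\label{micro}
If $C_1$ is large, then for $z=\cO(h)$ and every fixed $N\geq0$,
$$
h\|A_Nv\|\leq C\|A_N(P^e_\theta-z)v\|.
$$
The same holds for $P^e_{-\theta}$, with $g$ replaced by $-g$.
\end{lemma}

\begin{proof}
Let $p^e_\theta$ be the principal symbol of $P^e_\theta$. By the symbolic calculus, $A_N$ is invertible and
$$
T:=A_N(P^e_\theta-z)A_N^{-1}=P^e_\theta-z-ih\Op^W_h(H_{p^e_\theta}\Gamma)+\cO(h^{3/2}).
$$
Let $\Psi$ quantize a cut-off supported in the interior of $\mathcal K$ and equal to $1$ on $\{|p_1|\leq\varepsilon_0/2,\ |x|\leq3R_0\}$. By ellipticity,
$$
\|v_2\|_{H^2}+\|(1-\Psi)v_1\|_{H^2}\leq C\|Tv\|+o(1)\|v\|,
$$
with semiclassical Sobolev norms. The sharp G\aa rding inequality gives
$$
-\Im\la T_{1,1}\Psi v_1,\Psi v_1\ra\geq(C_1/2-C_2)h\|\Psi v_1\|^2-o(h)\|v\|^2.
$$
Also $\|T_{1,1}\Psi v_1\|\leq C\|Tv\|+C_2h\|v\|$. In both places $C_2$ is independent of $C_1$ for $h$ small. Taking $C_1$ large gives $h\|v\|\leq C\|Tv\|$.
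\end{proof}

With $N=0$, the lemma shows that $\cG^\pm(z)=(P^e_{\pm\theta}-z)^{-1}$ exists and is $\cO(1/h)$.

\begin{proposition}\label{resolv}
For admissible $\Phi$ and $z=\cO(h)$, one has $\|\cG^\pm(z)f\|_{1,\Phi}\leq Ch^{-2}\|f\|_\Phi$.
\end{proposition}

\begin{proof}
Let $b(0)=0$ and $b'(t)=(1-Ch|t|^{-2/3})_+$. Then $b(\Phi)=\Phi+\cO(h)$. In $\ddot O$ we have $V^e\geq cd^{2/3}\geq c|\Phi|^{2/3}$, so
$$
V^e-|\nabla b(\Phi)|^2\geq\min(V^e,cCh).
$$
For $C$ large this is at least $2C_0h$, except where $V_1\leq2C_0h$, and there $d=\cO(h)$. So \eqref{agmon}, with the weight $b(\Phi)$ and $v=\cG^\pm f$, gives
$$
h\|v\|_{1,\Phi}^2\leq C\|f\|_\Phi\|v\|_\Phi+C\|v\|_{-d}^2.
$$
For $\Phi=d$, the unweighted bound now yields $\|v\|_d\leq Ch^{-3/2}\|f\|_d$. By duality the same holds with $-d$. Inserting this in the last term proves the result, since $\Phi\geq-d$.
\end{proof}

From now on $\rho=\rho_j$, $E=\Re\rho$, and $u$ is a normalized solution of $P_\theta u=\rho u$. Since $u=\cG^+(\rho)\diag(0,V_0)u$ and $\supp V_0$ is arbitrarily small,
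\be\label{apriori}
\|u\|_{1,\min(\varphi,S)}=\cO(e^{\eta/h})\quad\text{for every }\eta>0.
\ee
Let $\tilde\chi$ be a cut-off supported in $\{\varphi<3s_0\}$ and equal to $1$ on $\{\varphi\leq2s_0\}$.

\begin{proposition}\label{well}
There is a combination ${\bf a}=\sum c_k(h){\bf a}_k$, over the $k$ with $\rho_k=\rho+\cO(h^\infty)$, such that $\sum|c_k|^2=1$ and
$$
\|u-\tilde\chi{\bf a}e^{-\varphi/h}\|_{1,\min(\varphi,s_0)}=\cO(h^\infty).
$$
\end{proposition}

\begin{proof}
We follow \cite{HeSj1} and \cite[Section 6]{GM}. By \eqref{apriori} and Lemma \ref{bound}, $\tilde\chi u$ is a quasimode of $\widetilde P$ with an exponentially small error. This gives ${\bf a}$ such that $v=\tilde\chi(u-{\bf a}e^{-\varphi/h})$ is $\cO(h^\infty)$ in $L^2$. With $\tilde\varphi=\min(\varphi,s_0)$, we also have $\|(P_\theta-\rho)v\|_{\tilde\varphi}=\cO(h^\infty)$.

Apply \eqref{agmon} with $V_0=0$ and, up to an additive constant, $\Phi=\tilde\varphi-Ch\ln\max(C,\tilde\varphi/h)$. For $C$ large, $V-|\nabla\Phi|^2\geq2C_0h$ on $\supp v\cap\{\varphi\geq Ch\}$. On the remaining set the weight is bounded, and the result follows.
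\end{proof}

\subsection{Propagation}

\begin{proposition}\label{propag}
For the functions of Proposition \ref{airy},
$$
\|{\bf1}_{\ddot O}\,\cG^\pm(E)(q_B\pm iq_A)\|_{S+d}=\cO(h^\infty).
$$
\end{proposition}

\begin{proof}
Consider the sign $+$, and put $q=e^{S/h}(q_B+iq_A)$ and $v=\cG^+(E)q$. At $(y_0,0)$ we have $-\nabla V_1\cdot\partial_\xi g\geq1$, and $g$ is odd in $\xi$. So $q$ is microlocalized in $\mathcal K\cap\{g\geq c\epsilon\}$ for some $c>0$.

Choose $\beta=0$ on $(-\infty,c/2]$ and $\beta=1$ on $[c,\infty)$. Then $A_Nq=\cO(h^{N-M})$ for all $N$. By Lemma \ref{micro}, $v$ is $\cO(h^\infty)$ microlocally in $\{g\leq c\epsilon/4\}$.

Let $c'>0$ be small. Above $\{V_1\geq-c'\epsilon^2\}$, $q$ vanishes. There, either $\xi^2\leq3c'\epsilon^2$ and then $g\leq c\epsilon/8$, or $p_1\geq2c'\epsilon^2$ and the operator is elliptic in our calculus. Hence $v=\cO(h^\infty)$ in $H^1(\{V_1\geq-c'\epsilon^2/2\})$.

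Let $\chi$ be a function of $V_1/\epsilon^2$, equal to $1$ on $[-c'/8,\infty)$ and to $0$ on $(-\infty,-c'/4]$. Write $[R_\theta,\chi]=(1-\chi)R_\theta\chi-\chi R_\theta(1-\chi)$. Since $d=0$ on $\supp(1-\chi)$, Lemma \ref{bound} shows that $(P^e_\theta-E)\chi v=[P_\theta,\chi]v$ is $\cO(h^\infty)$ in $\|\cdot\|_d$. (The part of $v$ in $\{V_1\leq-c'\epsilon^2/3\}$ gains a factor $e^{-c\epsilon^2/h}$.) We conclude by Proposition \ref{resolv}.
\end{proof}

\section{Asymptotics of the width}\label{secwid}

We write $\cG^\pm=\cG^\pm(E)$, and introduce the Hermitian form
$$
Q(f,f')=\frac1{2i}\la(\cG^+-\cG^-)f,f'\ra.
$$

\begin{lemma}\label{Q}
\begin{enumerate}
\item $Q$ is non negative on the functions supported in $\ddot O$.
\item $|Q(f,f')|\leq Ch^{-4}e^{-2S/h}\|f\|_\psi\|f'\|_\psi$.
\item If $w$ is supported within distance $1$ of $\ddot O$ and $V_0w=0$, then $Q((P-E)w,f')=\cO(h^\infty e^{-2S/h})\|w\|_{1,\psi}\|f'\|_\psi$.
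\item Let $\chi_0\in C_0^\infty(\ddot O)$ be real and equal to $1$ near $\supp V_0$, and let $f=[P_\theta,\chi_0]u$. Then
$$
-(1+\cO(h^\infty))\Im\rho=Q(f,f)+\cO(e^{-3S/h}).
$$
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The distortion does not affect such a function $f$. So, for $\Im z>0$, $\la\cG^+(z)f,f\ra$ is a matrix element of the resolvent of the selfadjoint operator $P+\diag(0,V_0)$. Let $z\to E$.

(2) By the resolvent identity, $2iQ(f,f')=-\la(P_\theta-P_{-\theta})\cG^-f,\cG^-f'\ra$. The kernel of $P_\theta-P_{-\theta}$ vanishes for $|x|,|y|<R_0$. So this operator is a sum of terms having, on the left or on the right, a cut-off supported in $\{d=0\}$. Lemma \ref{bound} with $\Phi=\pm d$ bounds the expression by $C\|\cG^-f\|_{1,-d}\|\cG^-f'\|_{1,-d}$, and Proposition \ref{resolv} applies.

(3) We have $\cG^\pm(P-E)w=w+\cG^\pm(P-P_{\pm\theta})w$. Use \eqref{far} and Proposition \ref{resolv} with $\Phi=d$.

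(4) One has $f=(P_\theta-\rho)\chi_0u$ and $\cG^+(\rho)f=-(1-\chi_0)u$. Using $P_\theta^*=P_{-\theta}$ and \eqref{far},
$$
\Im\la\cG^+(\rho)f,f\ra=\Im\la f,(1-\chi_0)u\ra=-(1-\|(1-\chi_0)u\|^2)\Im\rho+\cO(e^{-3S/h}).
$$
By \eqref{apriori}, $f$ and $(1-\chi_0)u$ are exponentially small. Finally, $\cG^+(\rho)-\cG^+=\cO(h^{-2}|\Im\rho|)$.
\end{proof}

Below, $\equiv$ means equality modulo $\cO(h^{L-M}e^{-2S/h})$.

\begin{lemma}\label{bounce}
In the setting of Proposition \ref{airy}, let $f'$ be supported in $\mathcal C$, with $\|f'\|_\psi=\cO(h^{-M})$. Then
$$
Q(hc\,e^{-\phi/h},f')\equiv\la c^+e^{-\phi^+/h},f'\ra.
$$
\end{lemma}

\begin{proof}
By Lemma \ref{Q}(2),(3), the left-hand side is $\equiv-Q(q_B,f')$. By Proposition \ref{propag}, $\la\cG^\pm q_B,f'\ra\equiv\mp i\la\cG^\pm q_A,f'\ra$. By \eqref{far} and Proposition \ref{resolv} with $\Phi=\min(d,d_0)$, we have $\la\cG^\pm q_A,f'\ra\equiv\la w_A,f'\ra$. Hence $-Q(q_B,f')\equiv\la w_A,f'\ra$.
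\end{proof}

We now assemble the constructions. Cover the compact set $\Sigma\cap\{\varphi=\psi\}$ by finitely many of the neighborhoods $\mathcal U$ of Proposition \ref{wkb}, chosen so that Proposition \ref{airy} applies to all the resulting phases and supports. Take a partition of unity near this set. On each $\mathcal U$, let $a^0$ be the corresponding piece of the second component of ${\bf a}|_\Sigma$. All its derivatives are $\cO(h^{-M})$. From now on, sums over $\om$ include the sum over this cover.

Let $\chi_0=1$ on $\{\varphi\leq s_0/3\}$, with support in $\{\varphi<s_0/2\}$. Let $\chi_*$ be a function of $d$ that passes from $0$ to $1$ inside $\mathcal C$. By Proposition \ref{well}, $f=[P_\theta,\chi_0]u$ equals $([\cP_\emptyset,\chi_0]{\bf a})e^{-\varphi/h}$ modulo $\cO(h^{L-M})$ in $\|\cdot\|_\psi$. In this expression ${\bf a}$ can be replaced by the sum of the $a_\emptyset$. Indeed, near the minimal geodesics both solve the same Cauchy problem, and elsewhere $\varphi>\psi$.

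Proposition \ref{wkb} with $\chi=\chi_*-\chi_0$, together with Lemma \ref{Q}, now gives
\be\label{golden}
-\Im\rho\equiv Q(f_*,f_*),\qquad f_*=h\sum_\om I_\om(c_\om),\qquad c_\om=h^{-1}[\cP_\om,\chi_*]a_\om.
\ee
Only the words that reach the collar appear, and there $\cD_\om$ is a polyhedral cone independent of $x$. By Lemma \ref{bounce},
\be\label{laplace}
-\Im\rho\equiv h\sum_{\om,\tilde\om}\int_{\mathcal C\times\cD_\om\times\cD_{\tilde\om}}c^+_\om(x,s)\cdot\overline{c_{\tilde\om}(x,\tilde s)}\;e^{-(\phi_\om^+(x,s)+\phi_{\tilde\om}(x,\tilde s))/h}\,dx\,ds\,d\tilde s.
\ee

By \eqref{refl}, the phase is at least $2S+c\delta_\om+\delta_{\tilde\om}$. The symbols are $\cO(h^{-M})$, and $\cO(h^{-n/4})$ when $j=1$. Since $\kappa(\om),\kappa(\tilde\om)\geq n_0/2$, Lemma \ref{rays}(1) gives the upper bounds of Theorem \ref{thB}.

Suppose now that the potentials are analytic and that $\rho$ is asymptotically simple. The phases in \eqref{laplace} are then analytic, and the amplitudes have expansions in powers of $h^{1/2}$ with smooth coefficients. We use a classical consequence of resolution of singularities (see \cite{At} and \cite[Chapter 7]{AGV}). Let $X$ be defined by finitely many analytic inequalities, let $b\in C_0^\infty$, and let $\Phi$ be analytic near $\supp b$ and non negative on $X$. Then
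$$
\int_Xb\,e^{-\Phi/h}\sim\sum_{k\geq0}h^{k/q}f_k(\ln\tfrac1h),
$$
for some integer $q\geq1$ and some polynomials $f_k$.

Thus, for every $L$, $e^{2S/h}\Im\rho$ is a finite sum of terms $h^\alpha(\ln h)^m$, $\alpha\in\mathbb Q$, modulo $\cO(h^{L-M})$. Such sums are unique, so they define an asymptotic expansion. It is not zero, by the lower bound of Theorem \ref{thB}, which also gives the sign of its leading term. Theorem \ref{thA} therefore follows from that bound.

\section{Lower bounds}\label{seclow}

Let $\gamma$ be as in Assumption 5. We include it in the cover, with a function of the partition equal to $1$ near $x^{(0)}$, and we use coordinates on $\Sigma$ centered at $x^{(0)}$. When $n=1$, the transversal variables below are simply absent.

\begin{lemma}\label{jet}
For $A$ large enough, $\mu:=\max_{|\alpha|\leq A}h^{|\alpha|/2}|\partial^\alpha a^0(0)|$ is bounded below by a power of $h$. If $j=1$, then $\mu\asymp h^{-n/4}$.
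\end{lemma}

\begin{proof}
Consider a combination of the $h^{n/4}{\bf a}_k$ of Proposition \ref{well}, with coefficients in the field $\C((h^{1/2}))$. Suppose that its second component, restricted to $\Sigma$, vanishes to infinite order at $x^{(0)}$. By the transport equations, all its terms vanish to infinite order along $\gamma$, hence at the well. The corresponding formal solution then has norm zero, and orthonormality forces the coefficients to vanish.

So the Taylor series at $x^{(0)}$ of these restrictions are linearly independent over $\C((h^{1/2}))$. Some maximal minor of the matrix of their Taylor coefficients is a non zero formal series, and Cramer's rule gives the first assertion. The second follows from Subsection \ref{subwell}.
\end{proof}

The lower bounds of Theorem \ref{thB} are thus consequences of the following.

\begin{proposition}
One has $-\Im\rho\geq c\,\mu^2h^{N_\gamma+(n+1)/2}e^{-2S/h}$ for $h$ small.
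\end{proposition}

\begin{proof}
Suppose that the ratio tends to $0$ along a sequence $h\to0$. Increasing $A$, we may assume that the derivatives of order greater than $A$ of $\mu^{-1}a^0(\sqrt hY)$ tend to $0$ uniformly. Then this function and all its derivatives are $\cO(\la Y\ra^{A+1})$. Along a subsequence it converges in $C^\infty_{\rm loc}$ to a non zero polynomial. We take $L$ large.

Let $\om_k$ consist of the first $k$ letters of the minimal word, and let $\bar m_1,\bar m_2,\dots$ be the orders of the corresponding crossing points. Near $\gamma_{\om_k}$, beyond $\Sigma$, we use the coordinates $\tau$ and $y=\pi_{\om_k}(x,0)$. We set
$$
F_k=\phi_{\om_k}(x,s)-\phi_{\om_k}(x,0),\qquad y=\sqrt h\,Y,\qquad s_l=h^{1/(\bar m_l+1)}\sigma_l.
$$

\smallskip
1) {\it The limiting profiles.}
Put $\varrho=|y|+\sum|s_l|^{(\bar m_l+1)/2}$. On a slice that meets the interior of $\gamma_{\om_k}$, and for small $s$, Lemma \ref{rays}(2) gives $F_k\asymp\sum s_l^{\bar m_l+1}$ at $y=0$. By \eqref{pin}, Taylor's formula and Lemma \ref{rays}(3),
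\be\label{quasi}
c\sum s_l^{\bar m_l+1}-C|y|^2\leq F_k\leq C\varrho^2,\qquad|\nabla_xF_k|+|\pi_{\om_k}|\leq C\varrho,
\ee
with constants independent of the slice. The upper bounds extend to a neighborhood of the closed arc. Indeed, the rays of $\phi_{\om_k}(\cdot,s)$ stay within $\cO(\varrho)$, in phase space, of the ray $\{y=0,\ s=0\}$, and along them $\pi_{\om_k}$ is constant and $\dot F_k=|\nabla_xF_k|^2$.

By Taylor's formula in $(y,s)$, the functions $F_k/h$ and $\pi_{\om_k}/\sqrt h$ therefore converge in $C^\infty_{\rm loc}$ to polynomials in $(Y,\sigma)$ with coefficients smooth in $\tau$. By \eqref{struct}, so does $\mu^{-1}a_{\om_k}$. Only the terms with $|\alpha|=2l$ in the $a_{\om_k,l}$ survive, so the dots in \eqref{T} and \eqref{B} disappear in the limit. Thus
$$
\mu^{-1}a_{\om_k}e^{-F_k/h}\to v_k(\tau,Y,\sigma)\,e_{j(\om_k)}.
$$
Set $U_k(\tau,Y)=\int v_k\,d\sigma$. By \eqref{quasi} and continuity, $U_k$ is smooth on the closed arc and is $\cO(e^{C|Y|^2})$ there.

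\smallskip
2) {\it Between two changes of level.}
Both $\phi_{\om_k}(\cdot,s)$ and $\phi_{\om_k}(\cdot,0)$ solve the same eikonal equation. So multiplication by $e^{-F_k/h}$ intertwines the operators $2\nabla\phi\cdot\nabla+\Delta\phi-h\Delta$ associated with them. Passing to the limit in \eqref{T} and integrating in $\sigma$, we get
$$
\lambda(\tau)\partial_\tau U_k+b(\tau)U_k=\sum_{p,q}(\nabla y_p\cdot\nabla y_q)|_\gamma\;\partial_{Y_p}\partial_{Y_q}U_k,
$$
with $\lambda>0$ and $b$ smooth. This is a heat equation with coefficients independent of $Y$. By Tychonoff's uniqueness theorem for solutions that are $\cO(e^{C|Y|^2})$ \cite[Chapter 1]{Fr}, $U_k$ evolves over short intervals by convolution with a Gaussian, up to a non zero factor. Such a convolution is injective, by the injectivity of the Laplace transform. So, if $U_k$ is not identically zero on the first slice, it is not identically zero on any later one.

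\smallskip
3) {\it At a change of level.}
Let $\{\tau=\tau_k\}$ be the slice $\{x_n=0\}$ through the $k$-th crossing point of odd order. The coordinates $y$ attached to $\om_{k-1}$ and to $\om_k$ agree on it. By Proposition \ref{geo}(1), on $\{x_n=s_k\}$ they differ by
$$
\cO(|s_k||y|+|s_k|^{(\bar m_k+3)/2})=o(\sqrt h).
$$
On that hyperplane, \eqref{eik} gives $F_k-F_{k-1}=\phi_{\om_{k-1}}(x,0)-\phi_{\om_k}(x,0)$, which does not depend on $s_1,\dots,s_{k-1}$. Hence $(F_k-F_{k-1})/h$ tends to a real polynomial $q(Y,\sigma_k)$. Passing to the limit in \eqref{B} and integrating in $\sigma$, we obtain
$$
U_k(\tau_k,Y)=-\frac{r_{j(\om_k),j(\om_{k-1})}(x,i\xi)}{2|\xi|}\Big(\int e^{-q(Y,\sigma_k)}d\sigma_k\Big)U_{k-1}(\tau_k,Y),
$$
where $(x,\xi)$ is taken at the crossing point. The integral is finite by \eqref{quasi}, and positive. The constant is not zero, by Assumption 5. On $\Sigma$, $U_0$ is a non zero polynomial. By induction, the profile $U$ of the minimal word is not identically zero on any slice of $\mathcal C$.

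\smallskip
4) {\it Testing against a Gaussian beam.}
In the collar, let $\tilde y$ be coordinates that are constant on normal rays and vanish on $\gamma$. For small $z\in\R^{n-1}$, let $\phi(x,z)$ be the incident solution of $|\nabla\phi|^2=V_1$ that equals $\psi+|\tilde y-z|^2$ on $\{d=4d_0\}$. As in Lemma \ref{smooth}, it is smooth near $\gamma$. By \eqref{mono} and \eqref{refl}, both $\phi-\psi$ and $\phi^+-S-d$ are $\asymp|\tilde y-z|^2$ in $\mathcal C$.

Choose a symbol $c$ such that $c^+$ is elliptic on $\gamma$, which is possible by Proposition \ref{airy}(3). For fixed $Z$, put $f_Z=hc\,e^{-\phi(\cdot,\sqrt hZ)/h}$. Lemma \ref{bounce} gives
\be\label{test}
Q(f_Z,f_Z)=\cO(h^{(n+1)/2}e^{-2S/h}),\qquad Q(f_Z,f_*)\equiv\la c^+e^{-\phi^+/h},f_*\ra.
\ee

We evaluate the last scalar product. The other elements of the cover give exponentially small terms. Indeed $\pi_\om\neq x^{(0)}$ on their supports, and minimal geodesics do not meet, so $\delta_\om+|\tilde y|^2\geq c>0$ there. For the words attached to $\gamma$, \eqref{struct} and Lemma \ref{rays}(3) give
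$$
|c_\om|\leq C\mu\big(1+(|\tilde y|^2+\delta_\om)/h\big)^{A+1}.
$$
By Lemma \ref{rays}(1), such a word contributes $\cO(\mu h^{\kappa(\om)+(n+1)/2}e^{-2S/h})$. So only the minimal word matters. For it, $c_\om=2(\nabla\phi_\om\cdot\nabla\chi_*)a_\om+o(\mu)$ at fixed $(Y,\sigma)$. By dominated convergence,
$$
\frac{e^{2S/h}Q(f_Z,f_*)}{\mu h^{(N_\gamma+n+1)/2}}\longrightarrow\int\frac{d\chi_*}{d\tau}\,\tilde b(\tau)\int e^{-B_\tau(T_\tau Y-Z)}\,\overline{\widetilde U(\tau,Y)}\,dY\,d\tau.
$$
Here $\tilde b$ is continuous and does not vanish, $B_\tau$ is a positive definite quadratic form, and $T_\tau=\partial\tilde y/\partial y$ is invertible. The function $\widetilde U$ is $U$ times the limit of $e^{-\delta_\om(x,0)/h}$, and the bounds above show that it has polynomial growth.

Fix a slice inside $\mathcal C$. The inner integral is a Gaussian convolution of a non zero function, so it is non zero for some $Z$. We fix this $Z$, and choose $\chi_*$ with $d\chi_*/d\tau$ concentrated near that slice. The limit is then not zero. Since $Q$ is non negative, the Cauchy--Schwarz inequality and \eqref{test} give
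$$
Q(f_*,f_*)\geq\frac{|Q(f_Z,f_*)|^2}{Q(f_Z,f_Z)}\geq c\,\mu^2h^{N_\gamma+(n+1)/2}e^{-2S/h}
$$
along the subsequence. By \eqref{golden}, this is a contradiction.
\end{proof}

\section{A crossing of infinite order}\label{secex}

We prove Theorem \ref{thC}. A symmetry of Kramers type cancels the transition between the two levels, and a change of gauge then makes the interaction elliptic.

Take even potentials on $\R$, constant near infinity and satisfying Assumption 1, with $\ddot O=(-9,9)$. We ask that $W>0$ on $[0,4)$, $W=0$ on $[4,6]$, $W<0$ on $(6,\infty)$, and
$$
V_1(5+t)=V_2(5-t)\qquad(|t|\leq3).
$$
Let $r$ be real, smooth, even, and supported in $\{3<|x|<7\}$, with $r(5+t)=-r(5-t)$ for $|t|\leq3$ and $r(5+t)=t$ for $|t|\leq1$. Set $\mathbf s=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, and first take $R=r\,\mathbf s$. Neither \eqref{apriori} nor Lemma \ref{Q} uses Assumption 4.

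On $[2,8]$, the function $5+t\mapsto(u_2(5-t),-u_1(5-t))$ solves the same system as $u$. The bilinear Wronskian of these two solutions is constant, and vanishes at $t=0$. Hence
\begin{multline}\label{wron}
u_1'(5+t)u_2(5-t)+u_1(5+t)u_2'(5-t)\\
=u_2'(5+t)u_1(5-t)+u_2(5+t)u_1'(5-t).
\end{multline}
The system is decoupled near $[-3,3]$ and near $[7,9]$. By \eqref{apriori} and scalar Agmon estimates, the component on the upper level is $\cO(e^{-(\varphi+c)/h})$, together with its derivative. This applies to $u_1$ on $[2,3]$ and to $u_2$ on $[7,8]$. On $[2,3]$, the scalar WKB expansion of the ground state gives $|u_2|\asymp h^{-1/4}e^{-\varphi/h}$ and $hu_2'=-(\sqrt{V_2}+\cO(h))u_2$.

Dividing \eqref{wron} by $u_2(5-t)$, for $2\leq t\leq3$, we obtain
$$
hu_1'-(\sqrt{V_1}+\cO(h))u_1=\cO(e^{-(\varphi+c)/h})\quad\text{on }[7,8].
$$
We integrate this equation backwards from $x=8$, where \eqref{apriori} applies. It follows that $u$ and $hu'$ are $\cO(e^{-(\varphi+c')/h})$ on $[7,15/2]$, with $c'>0$. The same holds on $[-15/2,-7]$. Take $\chi_0$ with $\chi_0'$ supported in these two intervals. Lemma \ref{Q}(2),(4) gives $\Im\rho_1=\cO(e^{-(2S+c'')/h})$, with $c''>0$.

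Finally, let $\lambda$ be real, smooth, even, supported in $\{4<|x|<6\}$, with $\lambda'(5)\neq0$. The operator $e^{-i\lambda\mathbf s}Pe^{i\lambda\mathbf s}$ has the same resonances as $P$. Since $V_1=V_2$ on $\supp\lambda$, it has the same potentials, and its interaction is
$$
(r+\lambda'hD_x+hD_x\lambda')\,\mathbf s+h\lambda'^2.
$$
At $\xi=\pm i\varphi'$ its off-diagonal principal symbols equal $r\pm2i\lambda'\varphi'$. They do not vanish for $4\leq|x|\leq6$, and Theorem \ref{thC} is proved.

\begin{thebibliography}{HeSj2}

\bibitem[AGV]{AGV} V.~I. Arnold, S.~M. Gusein-Zade, A.~N. Varchenko, {\it Singularities of Differentiable Maps, Vol. II}, Birkh\"auser, 1988.

\bibitem[As]{As} S. Ashida, {\it Molecular predissociation resonances below an energy level crossing}, arXiv:1707.07963.

\bibitem[AFH]{AFH} M. Assal, S. Fujii\'e, K. Higuchi, {\it Semiclassical resonance asymptotics for systems with degenerate crossings of classical trajectories}, Int. Math. Res. Not. (2024), no. 8, 6879--6905.

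\bibitem[At]{At} M.~F. Atiyah, {\it Resolution of singularities and division of distributions}, Comm. Pure Appl. Math. 23 (1970), 145--150.

\bibitem[CS]{CS} P. Cannarsa, C. Sinestrari, {\it Semiconcave Functions, Hamilton--Jacobi Equations, and Optimal Control}, Birkh\"auser, 2004.

\bibitem[DS]{DS} M. Dimassi, J. Sj\"ostrand, {\it Spectral Asymptotics in the Semi-Classical Limit}, Cambridge University Press, 1999.

\bibitem[Fr]{Fr} A. Friedman, {\it Partial Differential Equations of Parabolic Type}, Prentice-Hall, 1964.

\bibitem[FLM]{FLM} S. Fujii\'e, A. Lahmar-Benbernou, A. Martinez, {\it Width of shape resonances for non globally analytic potentials}, J. Math. Soc. Japan 63 (2011), 1--78.

\bibitem[GM]{GM} A. Grigis, A. Martinez, {\it Resonance widths for the molecular predissociation}, Anal. PDE 7 (2014), 1027--1055; arXiv:1205.5196.

\bibitem[HeSj1]{HeSj1} B. Helffer, J. Sj\"ostrand, {\it Multiple wells in the semiclassical limit I}, Comm. Partial Differential Equations 9 (1984), 337--408.

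\bibitem[HeSj2]{HeSj2} B. Helffer, J. Sj\"ostrand, {\it R\'esonances en limite semi-classique}, M\'em. Soc. Math. France 24--25 (1986).

\bibitem[Ho]{Ho} L. H\"ormander, {\it The Analysis of Linear Partial Differential Operators I}, Springer, 1983.

\bibitem[Kl]{Kl} M. Klein, {\it On the mathematical theory of predissociation}, Ann. Physics 178 (1987), 48--73.

\bibitem[Lu]{Lu} D. Ludwig, {\it Uniform asymptotic expansions at a caustic}, Comm. Pure Appl. Math. 19 (1966), 215--250.

\bibitem[MS]{MS} A. Martinez, V. Sordoni, {\it Widths of highly excited resonances in multidimensional molecular predissociation}, arXiv:1806.07142.

\bibitem[Pe]{Pe} P. Pettersson, {\it WKB expansions for systems of Schr\"odinger operators with crossing eigenvalues}, Asymptotic Anal. 14 (1997), 1--48.

\bibitem[RBT]{RBT} J.~O. Richardson, R. Bauer, M. Thoss, {\it Semiclassical Green's functions and an instanton formulation of electron-transfer rates in the nonadiabatic limit}, arXiv:1508.04919.

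\bibitem[TR]{TR} G. Trenins, J.~O. Richardson, {\it Nonadiabatic instanton rate theory beyond the golden-rule limit}, arXiv:2202.08874.

\end{thebibliography}

\end{document}
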